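\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newtheorem{rem}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bX}{\bm{X}}
\newcommand{\avg}{\frac1N\sum_{i=1}^N}
\newcommand{\err}{\mathrm{err}}
\newcommand{\ms}[1]{\|#1\|_{\mathbb{L}^2}}

\begin{document}
\title[First order MFG and polynomially small noise]{Convergence of Closed-Loop Nash Equilibria to First Order Monotone Mean Field Games with Polynomially Small Noise}
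\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q89, 49N80, 60H30, 91A15, 93E20}
\keywords{First order mean field games, closed-loop Nash equilibrium, Master Equation, vanishing viscosity, Lasry--Lions monotonicity, propagation of chaos}

\begin{abstract}
We study $N$-player differential games on the torus in which the viscosity $\nu_N$ of the idiosyncratic noise vanishes as $N$ grows. The couplings are smoothing and monotone in the sense of Lasry and Lions, so the expected limit is a first order Mean Field Game whose Master Equation has in general no regular solution. We prove that the closed-loop Nash equilibria converge to this limit whenever $\nu_N\geq N^{-\gamma}$, for any $\gamma<1$ if the couplings are strongly monotone and for any $\gamma<1/3$ if they are merely monotone. The time horizon is arbitrary and the Hamiltonian is a general uniformly convex one. The proof compares the value functions with the solution of the viscous Master Equation along the optimal trajectories, but uses no derivative of that solution in the measure variable. It also gives quantitative estimates for the values, the controls and the propagation of chaos.
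\end{abstract}

\maketitle

\section{Introduction}

Mean Field Games, due to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, are meant to describe Nash equilibria of games with many small players. The \emph{convergence problem} asks whether the equilibria of the $N$-player game do approach those of the limit model. It is hardest for closed-loop strategies, because a player who deviates is observed by the others and may change the behaviour of all of them.

With a fixed, non-degenerate idiosyncratic noise, the problem is well understood. Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} solved it for monotone couplings by means of a regular solution to the Master Equation. Cecchin and Pelino \cite{CP} and Bayraktar and Cohen \cite{BC} developed this method for finite state games, where a lower bound on the jump rates plays the role of the noise. A compactness approach is due to Lacker \cite{La}; see also \cite{Dj}. More recently, estimates that are uniform in $N$ were proved directly on the Nash system in \cite{CR,CJR,JM}.

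Much less is known for \emph{first order} Mean Field Games, in which the players are deterministic. Fischer and Silva \cite{FS} proved convergence for open-loop and distributed strategies. In closed loop the noiseless Nash system has no general well-posedness theory, and it is natural to let the viscosity $\nu=\nu_N$ go to zero as $N\to\infty$. Cirant and Redaelli \cite{CR} treated this joint limit for displacement semimonotone data, with $\nu_N$ vanishing more slowly than $(\log\log N)^{-1}$. Cirant, Jackson and Redaelli \cite{CJR} returned to it, again for displacement semimonotone data. In that setting the first order Master Equation has a classical solution \cite{BMM}. Under Lasry--Lions monotonicity the value function develops shocks, and only weak solutions are available \cite{CS}. This case is left open in the introduction of \cite{CR}. The arguments at fixed noise produce constants that are at least exponential in $1/\nu$, so one cannot expect them to go beyond a logarithmic decay of $\nu_N$.

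In this paper we solve the Lasry--Lions case, and we do so for a polynomially small noise. The value functions of the game satisfy the Nash system
\begin{equation}\tag{HJB}\label{HJB}
\begin{cases}
\displaystyle-\partial_t v^{N,i}-\nu\sum_{j=1}^N\Delta_jv^{N,i}+H(x_i,D_iv^{N,i})+\sum_{j\neq i}D_pH(x_j,D_jv^{N,j})\cdot D_jv^{N,i}=F(x_i,m^N_{\bx}),\\
v^{N,i}(T,\bx)=G(x_i,m^N_{\bx}),
\end{cases}
\end{equation}
where $m^N_{\bx}$ is the empirical measure of $\bx\in(\T^d)^N$. Let $U^\nu$ be the solution to the Master Equation with viscosity $\nu$. For strongly monotone couplings, any $\gamma<1$ and any $\delta>0$, we show that
\[
\big|v^{N,i}(t,\bx)-U^\nu(t,x_i,m^N_{\bx})\big|\leq N^{\delta}\sqrt{\nu/N}\qquad\text{for all }\nu\in[N^{-\gamma},1],
\]
as soon as $N$ is large. The convergence of the values and of the trajectories to the first order game follows. For merely monotone couplings we obtain the convergence of the trajectories for $\gamma<1/3$.

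We start from the key step of \cite{CDLL,CP}. It\^o's formula, applied along the optimal trajectories to the square of the difference between $v^{N,i}$ and the limit value, turns an estimate on the values into an estimate on the controls. In those papers the loop is closed by Gronwall's Lemma, which is one source of the exponential constants. We close it as follows.
\begin{enumerate}
\item If the error in the values is much smaller than $\nu$, the key step shows that each player can switch to the mean field strategy through a \emph{bounded} change of measure.
\item The switches of different players are orthogonal martingales, so their effects average out. Monotonicity then bounds the error by the size of the sampling fluctuations, with constants that are polynomial in $1/\nu$.
\item Near a shock the sampling fluctuations have size $N^{-1/2}$, which is not small compared with $\nu$ when $\gamma\geq1/2$. We therefore test the equilibrium against a better deviation, in which the players steer against the fluctuations already produced. This leaves about $\sqrt{\nu/N}$.
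\end{enumerate}
A continuity argument, backward in time, completes the proof.

Several tools are borrowed. Averaging the Girsanov densities of single deviations, and using their orthogonality, is Lacker's idea \cite{La}. The monotonicity computation is that of \cite{LL}, and the control of the densities is a standard BMO argument \cite{Ka}. Cutting time when a determinant doubles is a device from online learning \cite{APS}. The bound on the Hessian along optimal paths in Section \ref{sec:mfg} is close to those used for vanishing viscosity rates in \cite{CD,CG}. To our knowledge, the bootstrap that keeps the densities bounded and the steering deviation are new.

\subsection*{Structure of the paper}
Section \ref{sec:model} contains the assumptions and describes the $N$-player game and its limits. In Section \ref{sec:conv} we state the three main theorems and prove the two quantitative ones. Section \ref{sec:mfg} is about the Mean Field Game system alone: it proves a lemma used in Section \ref{sec:conv} and carries out the passage to the first order game. Section \ref{sec:concl} sums up the results and their limitations.

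\section{Model and assumptions}\label{sec:model}

\subsection{Notation}
The state space is the torus $\T^d$ and the horizon $T>0$ is fixed. We give the set $P(\T^d)$ of probability measures the weak topology, and write $m^N_{\bx}:=\avg\delta_{x_i}$. The norm of the Sobolev space $H^s(\T^d)$ is $\|\cdot\|_s$. If $r\geq0$ is an integer and $s>d/2+r$, then $x\mapsto\delta_x$ is of class $C^r$ from $\T^d$ to $H^{-s}$. For a random variable $\xi$ in a Hilbert space we set $\ms{\xi}:=(\E|\xi|^2)^{1/2}$. The operator $a\otimes b$ maps $\eta$ to $\langle b,\eta\rangle a$.

\subsection{Assumptions}
The Hamiltonian and the Lagrangian are related by $H(x,p)=\sup_{\alpha\in\R^d}\{-\alpha\cdot p-L(x,\alpha)\}$, with $L$ convex in $\alpha$. We always assume the following.
\begin{itemize}
\item[\textbf{(H)}] $H$ is smooth, and for some $C_0$ we have $C_0^{-1}I\leq D^2_{pp}H\leq C_0I$ and $|D_xH|\leq C_0(1+|p|)$.
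\item[\textbf{(Reg)}] For every $s>d/2$, the map $m\mapsto F(\cdot,m)$ takes values in $H^s$ and satisfies $\|F(\cdot,m)-F(\cdot,m')\|_s\leq C_s\|m-m'\|_{-s}$. The same holds for $G$.
\end{itemize}
In particular $F(\cdot,m)$ and $G(\cdot,m)$ are bounded in every $C^k$, uniformly in $m$. We also assume one of two monotonicity conditions, for both $F$ and $G$ and all $m,m'\in P(\T^d)$.
\begin{itemize}
\item[\textbf{(Mon)}] $\int(F(x,m)-F(x,m'))\,d(m-m')(x)\geq0$.
\item[\textbf{(SMon)}] $\int(F(x,m)-F(x,m'))\,d(m-m')(x)\geq c\,\|F(\cdot,m)-F(\cdot,m')\|_0^2$ for some $c>0$.
\end{itemize}

\begin{exmp}\normalfont
Let $K$ be a smooth even kernel and let $\phi(z,r)$ be smooth and nondecreasing in $r$. The usual smoothing coupling
\[
F(x,m)=\int_{\T^d}K(x-z)\,\phi\big(z,(K*m)(z)\big)\,dz
\]
satisfies \textbf{(Reg)}. It also satisfies \textbf{(SMon)}, because $(\phi(z,r)-\phi(z,r'))(r-r')\geq c|\phi(z,r)-\phi(z,r')|^2$ on bounded sets. One may add any smooth function of $x$, and $G$ may be independent of $m$. No convexity in $x$ is required.
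\end{exmp}

\subsection{N-Player Game}
Let $\nu\in(0,1]$ and let $W^1,\dots,W^N$ be independent Brownian motions, with augmented filtration $(\cF_t)$. Starting from $\bx$ at time $t_0$, player $i$ chooses a feedback $\alpha^i(t,\bX_t)$, moves according to
\begin{equation}\label{sde}
dX^i_t=\alpha^i_t\,dt+\sqrt{2\nu}\,dW^i_t,
\end{equation}
and minimizes
\[
\E\Big[\int_{t_0}^T\big(L(X^i_t,\alpha^i_t)+F(X^i_t,m^N_{\bX_t})\big)dt+G(X^i_T,m^N_{\bX_T})\Big].
\]
As in \cite{La}, the empirical measure includes player $i$; for the other convention see Remark \ref{rem:self}.

A \emph{classical solution} to \eqref{HJB} is continuous on $[0,T]\times(\T^d)^N$, of class $C^{1,2}$ for $t<T$, and has a bounded gradient. The bound may depend on $N$ and $\nu$. For smooth costs its existence is well known, see \cite{BF} and the appendix of \cite{CR}; our results apply to every classical solution. By the Verification Theorem, the feedbacks
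\[
\alpha^i_t=-D_pH\big(X^i_t,D_iv^{N,i}(t,\bX_t)\big)
\]
form a Nash equilibrium from every initial condition. From now on $\alpha^i$ and $\bX$ denote this equilibrium and its trajectories.

\subsection{Mean Field Game and Master Equation}
For $\nu>0$ and $(t_0,m_0)\in[0,T]\times P(\T^d)$, the Mean Field Game system is
\begin{equation}\tag{MFG}\label{MFG}
\begin{cases}
-\partial_tu-\nu\Delta u+H(x,Du)=F(x,m_t),& u(T,\cdot)=G(\cdot,m_T),\\
\partial_tm-\nu\Delta m-\operatorname{div}\big(m\,D_pH(x,Du)\big)=0,& m_{t_0}=m_0.
\end{cases}
\end{equation}
We use the following standard facts \cite{LL,CDLL}. Under \textbf{(H)}, \textbf{(Reg)} and \textbf{(Mon)} there is a unique solution. The function $u$ is $C^1$ in $t$ and smooth in $x$, and the maximum principle gives $|Du|\leq C$ uniformly in $\nu$, $t_0$ and $m_0$. By compactness and uniqueness, the solution depends continuously on $(t_0,m_0)$.

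The system \eqref{MFG} gives the characteristics of the Master Equation, whose solution is
\[
U^\nu(t_0,x,m_0):=u(t_0,x).
\]
This formula is all we need about $U^\nu$. We write $Q_y$ for the law on $C([t_0,T];\T^d)$ of the optimal diffusion
\begin{equation}\label{opt}
d\omega_t=-D_pH(\omega_t,Du(t,\omega_t))\,dt+\sqrt{2\nu}\,dB_t,\qquad\omega_{t_0}=y,
\end{equation}
and $Q:=\int Q_y\,dm_0(y)$. The time marginals of $Q$ are the $m_t$.

For $\nu=0$ we use the Lagrangian formulation, which allows singular initial measures.

\begin{defn}
A probability measure $Q$ on $C([t_0,T];\T^d)$, with time marginals $m_t$, is a \emph{first order equilibrium} from $(t_0,m_0)$ if $m_{t_0}=m_0$ and $Q$-almost every path minimizes
\begin{equation}\label{action}
\int_{t_0}^T\big(L(\omega_t,\dot\omega_t)+F(\omega_t,m_t)\big)dt+G(\omega_T,m_T)
\end{equation}
among the absolutely continuous paths with the same initial point.
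\end{defn}

Such equilibria exist, and under \textbf{(SMon)} the costs $F(\cdot,m_t)$ and $G(\cdot,m_T)$ are the same for all of them; see Section \ref{sec:vv}. In that case $U^0(t_0,x,m_0)$ denotes the minimum of \eqref{action} over the paths issued from $x$.

\section{The convergence argument}\label{sec:conv}

Throughout, \textbf{(H)} and \textbf{(Reg)} hold and we are in one of two cases:
\[
\text{(a) \textbf{(Mon)} holds and }0<\gamma<\gamma_*:=\tfrac13;\qquad\text{(b) \textbf{(SMon)} holds and }0<\gamma<\gamma_*:=1.
\]
For $\delta>0$ we set
\[
\varepsilon_N:=\frac{N^\delta}{\sqrt{N\nu}}\quad\text{in case (a)},\qquad\varepsilon_N:=N^\delta\sqrt{\frac\nu N}\quad\text{in case (b)}.
\]
If $\delta$ is small, then $\varepsilon_N/\nu\to0$ uniformly for $\nu\in[N^{-\gamma},1]$. The constants $C$ and $N_0$ depend only on $d,T,H,F,G,\gamma,\delta$. The first result concerns the values.

\begin{thm}\label{thm:values}
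Let $\delta>0$. There is $N_0$ such that, for all $N\geq N_0$ and $\nu\in[N^{-\gamma},1]$, every classical solution to \eqref{HJB} satisfies
\[
\big|v^{N,i}(t,\bx)-U^\nu(t,x_i,m^N_{\bx})\big|\leq\varepsilon_N\qquad\text{for all }i,\ t,\ \bx.
\]
\end{thm}

The second is a propagation of chaos. Given $(t_0,\bx)$, let $(u,m)$ solve \eqref{MFG} from $(t_0,m^N_{\bx})$, and set
\begin{equation}\label{theta}
\theta^i_t:=\alpha^i_t+D_pH\big(X^i_t,Du(t,X^i_t)\big).
\end{equation}
This is the gap between the Nash control and the mean field control.

\begin{thm}\label{thm:chaos}
In the setting of Theorem \ref{thm:values}, for every $(t_0,\bx)$, every $i$ and every $I\subset\{1,\dots,N\}$,
\[
\E\int_{t_0}^T|\theta^i_t|^2dt\leq C\,\frac{\varepsilon_N^2}{\nu},\qquad
\mathrm{Ent}\Big(\mathrm{Law}\big((X^i)_{i\in I}\big)\,\Big|\,\bigotimes_{i\in I}Q_{x_i}\Big)\leq C\,|I|\,\frac{\varepsilon_N^2}{\nu^2},
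\]
where $\mathrm{Ent}$ is the relative entropy on path space.
\end{thm}

The third is the convergence to the first order game.

\begin{thm}\label{thm:first}
Let $\nu=\nu_N\to0$ with $\nu_N\geq N^{-\gamma}$.
\begin{itemize}
\item[(i)] Let the game start from $(t_0,\bx^N)$, with $m^N_{\bx^N}\to m_0$. Then the bounded-Lipschitz distance from $\avg\delta_{X^i}$ to the set of first order equilibria from $(t_0,m_0)$ tends to $0$ in probability.
\item[(ii)] In case (b), for every $\delta>0$ and all large $N$,
\[
\sup_{i,t,\bx}\big|v^{N,i}(t,\bx)-U^0(t,x_i,m^N_{\bx})\big|\leq C\,\nu_N^{1/4-\delta}.
\]
\end{itemize}
\end{thm}

We now fix the parameters of the proof:
\[
a:=\min\Big\{\frac\delta5,\ \frac{1-\gamma/\gamma_*}{10}\Big\},\qquad\Lambda:=N^a,\qquad\ell:=\log N,\qquad\varepsilon:=\frac{\nu}{\ell^4}.
\]
Thus
\begin{equation}\label{range}
N\nu\geq\Lambda^{10}\quad\text{in both cases},\qquad N\nu^3\geq\Lambda^{10}\quad\text{in case (a)}.
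\end{equation}
We also fix an integer $r>d/a$ and a number $s>d/2+r$. All statements below are for $N$ large. An event holds \emph{with overwhelming probability} if its complement has probability at most $Ce^{-\ell^2/C}$. This property survives intersections of $CN$ events, and the probability of the complement is eventually smaller than any power of $1/N$.

\subsection{Approximating the optimal trajectories}
Fix $(t_0,\bx)$, with $(u,m)$ and $\theta^i$ as in \eqref{theta}, so that $Q=\avg Q_{x_i}$. Consider the Hilbert space of costs
\[
\cH:=L^2(t_0,T;H^s)\times H^s,
\]
with scalar product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. For a continuous path $\omega$, define $k(\omega)\in\cH$ by
\[
\langle(\phi,\psi),k(\omega)\rangle=\int_{t_0}^T\phi_t(\omega_t)\,dt+\psi(\omega_T).
\]
Then $|k|\leq C$. The discrepancies in the costs and in the measures are the random vectors
\begin{gather*}
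f:=\Big(\big(F(\cdot,m^N_{\bX_t})-F(\cdot,m_t)\big)_{t},\ G(\cdot,m^N_{\bX_T})-G(\cdot,m_T)\Big),\\
\kappa:=\avg k(X^i)-\bar k,\qquad\text{where }\bar k:=\int k\,dQ.
\end{gather*}
Note that $|\kappa|^2=\int_{t_0}^T\|m^N_{\bX_t}-m_t\|_{-s}^2dt+\|m^N_{\bX_T}-m_T\|^2_{-s}$. Hence \textbf{(Reg)} and \textbf{(Mon)} give
\begin{equation}\label{mon}
|f|\leq C|\kappa|\leq C,\qquad\langle f,\kappa\rangle\geq0.
\end{equation}
Splitting the Fourier series at frequency $\Lambda^{1/(2s)}$ gives $\|\phi\|_s^2\leq\Lambda\|\phi\|_0^2+\Lambda^{-(s'-s)/s}\|\phi\|_{s'}^2$ for $s'>s$. Taking $s'$ large, we obtain
\begin{equation}\label{smon}
|f|^2\leq C\Lambda\langle f,\kappa\rangle+N^{-10}\qquad\text{in case (b)}.
\end{equation}

The quantity that we propagate is
\[
\err(t_0,\bx):=\max_i\big|v^{N,i}(t_0,\bx)-U^\nu(t_0,x_i,m^N_{\bx})\big|+\ms{f}.
\]
For fixed $N$ and $\nu$ it is continuous on $[0,T]\times(\T^d)^N$, since $(u,m)$ and the law of $\bX$ depend continuously on the initial condition. It vanishes at $t_0=T$. Until Section \ref{sec:proofs} we take $t_0<T$ and assume
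\begin{equation}\tag{B}\label{B}
\err(t,\bm y)\leq\varepsilon\qquad\text{for all }t\in[t_0,T],\ \bm y\in(\T^d)^N.
\end{equation}
Our aim is to improve this bound at $(t_0,\bx)$. Define
\begin{align*}
Y^i_t&:=v^{N,i}(t,\bX_t)-u(t,X^i_t)+\int_{t_0}^t\big(F(X^i_z,m^N_{\bX_z})-F(X^i_z,m_z)\big)dz,\\
\cE^i_t&:=\exp\Big(-\frac1{\sqrt{2\nu}}\int_{t_0}^t\theta^i_z\cdot dW^i_z-\frac1{4\nu}\int_{t_0}^t|\theta^i_z|^2dz\Big).
\end{align*}
Thus $\cE^i$ is the density that switches player $i$ to the mean field control, and
\begin{equation}\label{ends}
Y^i_{t_0}=v^{N,i}(t_0,\bx)-U^\nu(t_0,x_i,m^N_{\bx}),\qquad Y^i_T=\langle f,k(X^i)\rangle.
\end{equation}
Put $p^i=D_iv^{N,i}(t,\bX_t)$ and $\bar p^i=Du(t,X^i_t)$. It\^o's formula, \eqref{HJB} and \eqref{MFG} give
\begin{equation}\label{dY}
dY^i_t=-\beta^i_t\,dt+\sqrt{2\nu}\sum_{j=1}^NZ^{ij}_t\cdot dW^j_t,
\end{equation}
where $Z^{ii}=p^i-\bar p^i$, $Z^{ij}=D_jv^{N,i}$ for $j\neq i$, and
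\[
\beta^i=H(X^i,\bar p^i)-H(X^i,p^i)-D_pH(X^i,p^i)\cdot(\bar p^i-p^i).
\]
By \textbf{(H)}, the quantities $\beta^i$, $|Z^{ii}|^2$ and $|\theta^i|^2$ are comparable up to constants.

\begin{prop}\label{prop:tau}
Assume \eqref{B}. Then $|Y^i|\leq C$ on $[t_0,T]$. There is a stopping time $\tau$, equal to $T$ with overwhelming probability, such that for every $i$
\begin{equation}\label{weights}
\tfrac12\leq\cE^i_t\leq2\quad\text{for }t\leq\tau,\qquad\E\int_{t_0}^\tau|\theta^i_t|^2dt\leq\frac C\nu\,\E\big[(Y^i_\tau)^2\big].
\end{equation}
\end{prop}

\begin{proof}
We use an elementary tail bound twice. Let $\xi$ be a continuous adapted process in a Hilbert space. Suppose that, for every stopping time $\tau'$, the conditional probability given $\cF_{\tau'}$ that $\xi$ later moves by $h$ from $\xi_{\tau'}$ is at most $1/2$. Considering the successive hitting times of the spheres of radii $h,2h,\dots$ around $\xi_{t_0}$, we get
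\begin{equation}\label{JN}
\PP\Big(\sup_t|\xi_t-\xi_{t_0}|\geq jh\Big)\leq2^{-j},\qquad j\geq1.
\end{equation}

\emph{Step 1. The costs.} Let $M_t:=\E[f|\cF_t]$, a bounded continuous martingale. Let $(u',m')$ solve \eqref{MFG} from $(t,m^N_{\bX_t})$. Let $g_t\in\cH$ be obtained from $f$ by replacing $m^N_{\bX_z}$ with $m'_z$ for all $z\in[t,T]$. It is $\cF_t$-measurable, and the Markov property and \eqref{B} give $\E[|f-g_t|^2|\cF_t]\leq\varepsilon^2$. Therefore
\begin{equation}\label{bmo}
|M_t-g_t|\leq\varepsilon,\qquad\E\big[|f-M_t|^2\big|\cF_t\big]\leq\varepsilon^2,\qquad|M_{t_0}|\leq\varepsilon.
\end{equation}
The middle inequality extends to stopping times by continuity. By Doob's inequality, \eqref{JN} applies to $M$ with $h=2\varepsilon$. Since $\nu/\ell^2=\ell^2\varepsilon$, the stopping time
\[
\tau_0:=T\wedge\inf\{t:|M_t|\geq\nu/\ell^2\}
\]
equals $T$ with overwhelming probability.

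\emph{Step 2. The values.} By \eqref{B} we have $|v^{N,i}(t,\bX_t)-u'(t,X^i_t)|\leq\varepsilon$. The comparison principle gives $\|u'(t,\cdot)-u(t,\cdot)\|_\infty\leq C|g_t|$, and the integral in $Y^i_t$ is also at most $C|g_t|$. Hence $|Y^i_t|\leq C(\varepsilon+|M_t|)$. In particular $|Y^i|\leq C$ on $[t_0,T]$ and $|Y^i|\leq C\nu/\ell^2$ on $[t_0,\tau_0]$.

\emph{Step 3. The controls.} Apply It\^o's formula to $(Y^i)^2$ between stopping times $\tau'\leq\tau''\leq\tau_0$. With $\E'=\E[\,\cdot\,|\cF_{\tau'}]$, equation \eqref{dY} yields
\[
2\nu\,\E'\int_{\tau'}^{\tau''}|Z^{ii}|^2dt\leq\E'\big[(Y^i_{\tau''})^2\big]+2\,\E'\int_{\tau'}^{\tau''}|Y^i|\beta^i\,dt.
\]
The last term is at most $C\nu\ell^{-2}\,\E'\int|Z^{ii}|^2dt$, and is absorbed by the left hand side. Thus
\begin{equation}\label{ito}
\E'\int_{\tau'}^{\tau''}|\theta^i|^2dt\leq\frac C\nu\,\E'\big[(Y^i_{\tau''})^2\big]\leq\frac{C\nu}{\ell^4}.
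\end{equation}
Consider $\log\cE^i$ stopped at $\tau_0$. By \eqref{ito}, after any stopping time both the quadratic variation of its martingale part and its drift have conditional mean at most $C\ell^{-4}$. By the inequalities of Doob and Markov, \eqref{JN} applies with $h=C\ell^{-2}$. So, with overwhelming probability, no $\cE^i$ leaves $(1/2,2)$ up to time $\tau_0$. We take for $\tau$ the minimum of $\tau_0$ and the first such exit time.
\end{proof}

From now on the weights $\cE^i$ are stopped at $\tau$. We set
\[
\Theta^2:=\avg\E\int_{t_0}^\tau|\theta^i_t|^2dt.
\]
Since $d\cE^i=-\cE^i\theta^i\cdot dW^i/\sqrt{2\nu}$ up to $\tau$, the bound \eqref{weights} gives
\begin{equation}\label{varE}
\avg\E\big[(\cE^i_T-1)^2\big]\leq\frac{2\Theta^2}{\nu}.
\end{equation}

\subsection{A weighted Law of Large Numbers}
Once weighted by the $\cE^i$, the players behave like independent samples from the $Q_{x_i}$. Let
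\[
\overline W^i_t:=W^i_t+\frac1{\sqrt{2\nu}}\int_{t_0}^t\theta^i_z\,dz.
\]
Let $\Phi$ be a bounded Borel function on path space, with values in a separable Hilbert space. Write $\Phi_t$ for its conditional expectation under $Q$ given the path up to time $t$, and put
\[
\Phi^i_t:=\Phi_{t\wedge\tau}(X^i).
\]
Under the equivalent measure given by the unstopped density $\cE^i$, the process $X^i$ solves \eqref{opt} with $B=\overline W^i$. By martingale representation, $\Phi^i-\Phi^i_{t_0}$ is therefore a stochastic integral against $\overline W^i$. The product rule then shows that
\begin{equation}\label{orth}
\cE^i\Phi^i\text{ is a bounded martingale, driven by }W^i\text{ only}.
\end{equation}
Martingales of this kind with distinct indices $i$ are orthogonal, and their products are martingales.

\begin{lem}\label{lem:lln}
Assume \eqref{B}. Let $\Phi$ depend only on the path up to time $t$, let $\sigma^2\geq\int|\Phi|^2dQ$, and set
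\[
\Delta(\Phi):=\avg\cE^i_t\,\Phi(X^i)-\int\Phi\,dQ.
\]
\begin{itemize}
\item[(i)] $\E[\mathbf 1_{\tau=T}|\Delta(\Phi)|^2]\leq2\sigma^2/N$, and $\E\big[\mathbf 1_{\tau=T}\avg\cE^i_t|\Phi(X^i)|^2\big]\leq\sigma^2$.
\item[(ii)] If $\Phi$ is real and $|\Phi|\leq b$, then $|\Delta(\Phi)|\leq C\ell^2\big(\sigma/\sqrt N+b/N\big)$ with overwhelming probability.
\end{itemize}
\end{lem}

\begin{proof}
Let $\xi^i:=\cE^i_t\Phi^i_t-\Phi^i_{t_0}$, so that $\Delta(\Phi)=\avg\xi^i$ on $\{\tau=T\}$. Let $\Psi:=|\Phi|^2$. By Jensen's inequality and \eqref{weights},
\[
|\cE^i_t\Phi^i_t|^2\leq2\cE^i_t\Psi^i_t,\qquad\E[\cE^i_t\Psi^i_t]=\Psi^i_{t_0},\qquad\sum_i\Psi^i_{t_0}\leq N\sigma^2.
\]
Together with orthogonality, this proves (i).

For (ii), we use $e^{x/2}\leq1+x$ on $[0,1]$ and \eqref{orth} to get
\[
\E\exp\Big(\frac1{4b^2}\sum_i\cE^i_t\Psi^i_t\Big)\leq\E\prod_i\Big(1+\frac{\cE^i_t\Psi^i_t}{2b^2}\Big)=\prod_i\Big(1+\frac{\Psi^i_{t_0}}{2b^2}\Big)\leq e^{N\sigma^2/(2b^2)}.
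\]
Since $(\xi^i)^2\leq4\cE^i_t\Psi^i_t+2\Psi^i_{t_0}$, it follows that, with probability at least $1-e^{-\ell^2}$,
\[
\sum_i(\xi^i)^2\leq w:=10N\sigma^2+16b^2\ell^2.
\]
Let $\mu:=\pm\ell/(2\sqrt w)$. As $|\xi^i|\leq3b$, we have $|\mu\xi^i|\leq1/2$. The inequality $e^{x-x^2}\leq1+x$ for $|x|\leq1/2$ gives
\[
\E\exp\Big(\mu\sum_i\xi^i-\mu^2\sum_i(\xi^i)^2\Big)\leq\E\prod_i(1+\mu\xi^i)=1.
\]
Hence $|\sum_i\xi^i|\leq|\mu|w+\ell^2/|\mu|\leq3\ell\sqrt w$ with probability at least $1-3e^{-\ell^2}$.
\end{proof}

\subsection{Use of monotonicity}
We now test the equilibrium against deviations close to the mean field control.

\begin{prop}\label{prop:dev}
Assume \eqref{B}. For each $i$, let $\lambda^i_t=\int_{t_0}^{t\wedge\tau}\zeta^i_z\cdot d\overline W^i_z$, with $\zeta^i$ progressively measurable and $|\lambda^i|\leq1/2$. Set $\rho^i:=\cE^i(1+\lambda^i)$. Then
\begin{equation}\label{upper}
\E[Y^i_\tau]+\frac1C\,\E\int_{t_0}^\tau|\theta^i|^2dt\ \leq\ Y^i_{t_0}\ \leq\ \E[\rho^i_TY^i_\tau]+C\nu\,\E\big[\cE^i_T(\lambda^i_T)^2\big].
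\end{equation}
Consequently, with $\kappa^\rho:=\avg\rho^i_T\,k(X^i)-\bar k$,
\begin{equation}\label{star}
\frac{\Theta^2}{C}+\E\langle f,\kappa\rangle\leq\E\langle f,\kappa^\rho\rangle+C\nu\,\E\Big[\avg\cE^i_T(\lambda^i_T)^2\Big]+N^{-10}.
\end{equation}
\end{prop}

\begin{proof}
The first inequality in \eqref{upper} is the expectation of \eqref{dY}.

Put $\tilde\theta^i:=\sqrt{2\nu}\,\zeta^i/(1+\lambda^i)$. Up to time $\tau$,
\[
d\rho^i=\frac{\rho^i}{\sqrt{2\nu}}\,(\tilde\theta^i-\theta^i)\cdot dW^i,
\]
so $\rho^i$ is a bounded positive martingale. Under $\rho^i_T\,d\PP$, the drift of $Y^i$ before $\tau$ is
\begin{align*}
-\beta^i+(\tilde\theta^i-\theta^i)\cdot Z^{ii}&=H(X^i,p^i)-H(X^i,\bar p^i)-D_pH(X^i,\bar p^i)\cdot Z^{ii}+\tilde\theta^i\cdot Z^{ii}\\
&\geq\frac{|Z^{ii}|^2}{2C_0}+\tilde\theta^i\cdot Z^{ii}\ \geq\ -\frac{C_0}2|\tilde\theta^i|^2.
\end{align*}
Under $\cE^i_T\,d\PP$ the process $\lambda^i$ is a bounded martingale, and It\^o's isometry gives
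\[
\E\int_{t_0}^\tau\rho^i|\tilde\theta^i|^2dt\leq4\nu\,\E\int_{t_0}^\tau\cE^i|\zeta^i|^2dt=4\nu\,\E\big[\cE^i_T(\lambda^i_T)^2\big].
\]
This proves the second inequality in \eqref{upper}.

By \eqref{ends}, $Y^i_\tau=\langle f,k(X^i)\rangle$ on $\{\tau=T\}$, and both sides are bounded everywhere. We average \eqref{upper} over $i$ and subtract $\E\langle f,\bar k\rangle$ to obtain \eqref{star}.
\end{proof}

With $\lambda^i=0$, Lemma \ref{lem:lln} gives $\ms{\kappa^\rho}\leq CN^{-1/2}$. This would suffice for $\gamma<1/2$ in case (b). To go further we need a better choice of $\lambda^i$.

\subsection{Cancelling the fluctuations}
The optimal paths lie close to a $d$-dimensional family of classical trajectories, so only a few directions of $\cH$ carry large fluctuations. The next lemma makes this precise. It concerns \eqref{MFG} only, and is proved in Section \ref{sec:rank}.

\begin{lem}\label{lem:rank}
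For all $\nu\in(0,1]$ and $(t_0,m_0)$ there is a subspace $V\subset\cH$ of dimension $D\leq C\nu^{-d/(2r)}$ whose orthogonal projection $\sP$ satisfies
\[
\int|k-\sP k|^2dQ\leq C\nu(1+|\log\nu|).
\]
\end{lem}

By the choice of $r$ we have $D\leq\Lambda^{1/2}$, and the last bound is at most $C\nu\ell$. Set
\[
\varrho:=\Lambda^3\sqrt{\nu/N}.
\]

\begin{prop}\label{prop:cancel}
Assume \eqref{B}. There are processes $\lambda^i$ as in Proposition \ref{prop:dev} such that
\begin{equation}\label{cancel}
\ms{\kappa^\rho}\leq C\varrho+\frac{C\Lambda\Theta}{\sqrt{N\nu}},\qquad\nu\,\E\Big[\avg\cE^i_T(\lambda^i_T)^2\Big]\leq C\varrho^2.
\end{equation}
\end{prop}

\begin{proof}
Let $J:=\sP k$, with the associated processes $J_t$ and $J^i_t$. Under $Q$, the process $J_t$ is a bounded continuous martingale in $V$.

\emph{Step 1. A partition of time.} Consider the deterministic operators on $V$
\[
\Pi_t:=I+\frac1{2\nu}\int(J-J_t)\otimes(J-J_t)\,dQ.
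\]
They are continuous and nonincreasing in $t$, with $I=\Pi_T\leq\Pi_{t_0}\leq(C/\nu)I$. So we can choose $t_0<t_1<\dots<t_n=T$ such that $\Pi_j:=\Pi_{t_j}$ satisfies
\[
\det\Pi_{j-1}\leq2\det\Pi_j,\qquad n\leq1+\log_2\det\Pi_{t_0}\leq CD\ell\leq\Lambda.
\]
The eigenvalues of $\Pi_j^{-1/2}\Pi_{j-1}\Pi_j^{-1/2}$ are at least $1$ and their product is at most $2$. Hence $\Pi_{j-1}\leq2\Pi_j$. By the martingale property, for every unit vector $e\in V$,
\begin{equation}\label{var}
\int\big\langle e,\Pi_j^{-1/2}(J_{t_j}-J_{t_{j-1}})\big\rangle^2dQ\leq2\nu,\qquad\int\big\langle e,\Pi_j^{-1/2}(J-J_{t_j})\big\rangle^2dQ\leq2\nu.
\end{equation}

\emph{Step 2. The good event.} For $j=1,\dots,n$ define
\[
S_j:=\avg\cE^i_{t_j}\big(J^i_{t_j}-J^i_{t_{j-1}}\big),\qquad\widehat\Pi_j:=\frac1{2\nu}\cdot\avg\cE^i_T\,J^i_T\otimes\big(J^i_T-J^i_{t_j}\big).
\]
Here $S_j$ is the fluctuation produced during $[t_{j-1},t_j]$. Let $h:=\Lambda\sqrt{\nu/N}$. We claim that, with overwhelming probability, $\tau=T$ and for all $j$
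\begin{gather}
|\Pi_j^{-1/2}S_j|\leq h,\label{g1}\\
\big\|\big(\widehat\Pi_j-\Pi_j+I\big)\Pi_j^{-1/2}\big\|_{\mathrm{op}}\leq1,\label{g2}\\
\avg\cE^i_T\big|\Pi_j^{-1/2}(J^i_T-J^i_{t_j})\big|^2\leq CD\nu.\label{g3}
\end{gather}
We apply Lemma \ref{lem:lln}(ii) to the coordinates in an orthonormal basis of $V$, using \eqref{var} and \eqref{range}. There are at most $CnD^2\leq CN$ of them.
\begin{itemize}
\item For \eqref{g1}, the means vanish, $b\leq C$ and $\sigma^2\leq2\nu$. The left hand side is thus at most $C\ell^2\sqrt{D\nu/N}\leq h$.
\item For \eqref{g2}, the $Q$-mean of $(2\nu)^{-1}J\otimes(J-J_{t_j})$ is $\Pi_j-I$. After multiplication by $\Pi_j^{-1/2}$, each entry has $b\leq C/\nu$ and $\sigma^2\leq C/\nu$. The norm is thus at most $CD\ell^2/\sqrt{N\nu}\leq1$.
\item For \eqref{g3}, the mean is at most $2D\nu$, with $b\leq C$ and $\sigma^2\leq CD\nu$.
\end{itemize}
We call this event $\Omega_0$. All the random variables in \eqref{cancel} are bounded, so it suffices to estimate them on $\Omega_0$.

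\emph{Step 3. The deviation.} Let $\eta_j:=\Pi_j^{-1}S_j$ if \eqref{g1} holds for this $j$, and $\eta_j:=0$ otherwise. Then $\eta_j$ is $\cF_{t_j}$-measurable and $|\eta_j|\leq|\Pi_j^{1/2}\eta_j|\leq h$. Define
\[
\lambda^i_t:=-\frac1{2\nu}\sum_{j:\,t_j<t}\big\langle\eta_j,J^i_t-J^i_{t_j}\big\rangle.
\]
This is a stochastic integral against $\overline W^i$, stopped at $\tau$, and
\[
|\lambda^i|\leq\frac{Cnh}\nu\leq\frac{C\Lambda^2}{\sqrt{N\nu}}\leq\frac12.
\]
By \eqref{g3} and the Cauchy--Schwarz inequality, on $\Omega_0$ we have
\begin{equation}\label{cost}
\avg\cE^i_T(\lambda^i_T)^2\leq\frac{Cn^2Dh^2}{\nu}\leq\frac{\Lambda^5}N.
\end{equation}
This proves the second bound in \eqref{cancel}.

\emph{Step 4. The component of $\kappa^\rho$ in $V$.} On $\Omega_0$,
\[
\sP\kappa^\rho=\avg\big(\cE^i_TJ^i_T-J^i_{t_0}\big)-\sum_{j=1}^n\widehat\Pi_j\eta_j=R+\sum_{j=1}^n\big(S_j-\widehat\Pi_j\eta_j\big),
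\]
where
\[
R:=\avg\Big[(\cE^i_T-1)J^i_{t_0}+\sum_{j=1}^n(\cE^i_T-\cE^i_{t_j})\big(J^i_{t_j}-J^i_{t_{j-1}}\big)\Big].
\]
On $\Omega_0$ we also have $S_j=\Pi_j\eta_j$, so that
\[
S_j-\widehat\Pi_j\eta_j=\eta_j-\big(\widehat\Pi_j-\Pi_j+I\big)\Pi_j^{-1/2}\,\Pi_j^{1/2}\eta_j.
\]
By \eqref{g2} this has norm at most $2h$, and the sum over $j$ is at most $2nh\leq\varrho$.

The $i$-th bracket in $R$ is a stochastic integral against $W^i$, and its $\mathbb L^2$ norm is at most $Cn\ms{\cE^i_T-1}$. Orthogonality and \eqref{varE} give $\ms R\leq C\Lambda\Theta/\sqrt{N\nu}$.

\emph{Step 5. The component orthogonal to $V$.} With $k^\perp:=k-\sP k$,
\[
\kappa^\rho-\sP\kappa^\rho=\Delta(k^\perp)+\avg\cE^i_T\lambda^i_T\,k^\perp(X^i),
\]
where $\Delta$ is taken at time $T$. By Lemmas \ref{lem:lln}(i) and \ref{lem:rank}, the first term has $\mathbb L^2$ norm at most $C\sqrt{\nu\ell/N}$ on $\Omega_0$. By \eqref{cost}, the square of the second is bounded on $\Omega_0$ by
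\[
\frac{\Lambda^5}{N}\cdot\avg\cE^i_T|k^\perp(X^i)|^2.
\]
By the same two lemmas, its expectation on $\Omega_0$ is at most $C\Lambda^5\nu\ell/N\leq\varrho^2$.
\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:values}]
Assume \eqref{B} and insert \eqref{cancel} into \eqref{star}. Since $\ms f\leq\varepsilon\leq\nu$, we have
\[
\ms f\,\frac{\Lambda\Theta}{\sqrt{N\nu}}\leq\Theta\varrho.
\]
Young's inequality and \eqref{mon} then give
\begin{equation}\label{energy}
\Theta^2+\E\langle f,\kappa\rangle\leq C\varrho\ms f+C\varrho^2.
\end{equation}

In case (b), \eqref{smon} and \eqref{energy} yield
\[
\ms f\leq C\Lambda\varrho=C\Lambda^4\sqrt{\nu/N}.
\]
In case (a), write $\kappa=\Delta(k)+\avg(1-\cE^i_T)k(X^i)$. By \eqref{mon}, Lemma \ref{lem:lln}(i) and \eqref{varE},
\[
\ms f^2\leq C\ms\kappa^2\leq\frac CN+\frac{C\Theta^2}\nu.
\]
Together with \eqref{energy}, this yields
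\[
\ms f\leq\frac{C\varrho}\nu=\frac{C\Lambda^3}{\sqrt{N\nu}}.
\]

Next, \eqref{upper} with $\lambda^i=0$ and \eqref{ends} give $|Y^i_{t_0}|\leq C\ms f+N^{-10}$. We have thus shown that \eqref{B} implies, for every $\bx$,
\begin{equation}\label{improved}
\err(t_0,\bx)\leq\begin{cases}C\Lambda^3/\sqrt{N\nu}&\text{in case (a)},\\ C\Lambda^4\sqrt{\nu/N}&\text{in case (b)}.\end{cases}
\end{equation}
By \eqref{range}, the right hand side is at most $C\nu/\Lambda\leq\varepsilon/2$. Since $5a\leq\delta$, it is also at most $\varepsilon_N$.

Let $t_*$ be the smallest $t_0\in[0,T]$ for which \eqref{B} holds. It exists because $\err$ is continuous and vanishes at time $T$. By \eqref{improved}, $\err\leq\varepsilon/2$ on $[t_*,T]\times(\T^d)^N$. Uniform continuity forces $t_*=0$. Hence \eqref{B} and \eqref{improved} hold for all $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
We now know that \eqref{B} holds and that $\ms f\leq\varepsilon_N$. By \eqref{weights} and \eqref{ends},
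\[
\E\int_{t_0}^\tau|\theta^i|^2dt\leq\frac C\nu\big(\ms f^2+\PP(\tau<T)\big)\leq\frac{C\varepsilon_N^2}\nu.
\]
By \eqref{dY}, we also have $\E\int_\tau^T|\theta^i|^2dt\leq C\,\E[Y^i_\tau-Y^i_T]\leq C\,\PP(\tau<T)$. This proves the first estimate.

Let $\PP'$ be the measure whose density is the product over $i\in I$ of the unstopped $\cE^i_T$. Under $\PP'$, the family $(X^i)_{i\in I}$ has law $\bigotimes_{i\in I}Q_{x_i}$. Moreover
\[
\mathrm{Ent}(\PP|\PP')=\frac1{4\nu}\sum_{i\in I}\E\int_{t_0}^T|\theta^i|^2dt.
\]
The second estimate follows, because relative entropy decreases under taking marginals.
\end{proof}

\begin{rem}\label{rem:self}\normalfont
Suppose that player $i$ does not count in his or her own empirical measure. More generally, suppose that the costs are continuous and differ from those in \eqref{HJB} by at most $C/N$. Then the three theorems remain true in case (a), and in case (b) provided $\gamma\leq1/2$.

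Indeed, define $Y^i$ with the true running cost. Then \eqref{dY} is unchanged, while $Y^i_T$, the pointwise bound on $Y^i$ and $\err(T,\cdot)$ change by $O(1/N)$. This is smaller than both $\varrho$ and $\varepsilon/2$. By \eqref{varE} and \eqref{cancel}, the right hand side of \eqref{star} increases by at most
\[
\frac CN\cdot\avg\E|\rho^i_T-1|\leq\frac{C(\Theta+\varrho)}{N\sqrt\nu}\leq C(\Theta+\varrho)\varrho,
\]
since $\nu\geq N^{-1/2}$. Hence \eqref{energy} still holds, and the rest of the proof is the same.
\end{rem}

\section{The Mean Field Game system: estimates and vanishing viscosity}\label{sec:mfg}

\subsection{Proof of Lemma \ref{lem:rank}}\label{sec:rank}
In this subsection expectations are taken under $Q$, and $p_t:=Du(t,\omega_t)$. Recall that $|p_t|\leq C$.

\emph{Step 1. The Hessian along the optimal paths.} Let $y(t):=-\E[\Delta u(t,\omega_t)]$ and $z(t):=\E|D^2u(t,\omega_t)|^2$. We apply $\Delta$ to the first equation of \eqref{MFG} and use It\^o's formula:
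\[
-y'=\E\Big[\operatorname{Tr}\big(D^2u\,D^2_{pp}H\,D^2u\big)+2\sum_{l,q}H_{x_lp_q}u_{x_lx_q}+\Delta_xH-\Delta_xF\Big]\geq\frac zC-C.
\]
Since $z\geq y^2/d$, we get $y'\leq-y^2/C+C$. Hence $y(t)\leq C/(t-t_0)$, whatever the value of $y(t_0)$. Integrating $z\leq C(1-y')$ and using $|y(T)|\leq C$, we find
\begin{equation}\label{hess}
\int_t^Tz(t')\,dt'\leq\frac C{t-t_0}.
\end{equation}

\emph{Step 2. Comparison with classical trajectories.} Differentiating the equation for $u$ once gives
\[
dp_t=\big(D_xH(\omega_t,p_t)-D_xF(\omega_t,m_t)\big)dt+d\mathcal M_t,\qquad d\mathcal M_t=\sqrt{2\nu}\,D^2u(t,\omega_t)\,dB_t.
\]
The martingale $\mathcal M$ is bounded, because $p$ and its drift are. With \eqref{hess}, this gives
\[
\E|\mathcal M_T-\mathcal M_t|^2\leq C\min\Big\{1,\frac\nu{t-t_0}\Big\}.
\]
Let $\widetilde H$ be a smooth Hamiltonian, compactly supported in $p$, that equals $H$ on a neighbourhood of a ball containing all values of $Du$. For $x\in\T^d$, let $(\Gamma(x),q(x))$ solve the backward system
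\[
\dot\Gamma=-D_p\widetilde H(\Gamma,q),\quad\dot q=D_x\widetilde H(\Gamma,q)-D_xF(\Gamma,m_t),\quad\Gamma_T=x,\quad q_T=D_xG(x,m_T).
\]
The pair $(\omega,p)$ solves the same system with $x=\omega_T$, perturbed by $\sqrt{2\nu}B$ and $\mathcal M$. We lift the paths to $\R^d$ and apply Gronwall's Lemma backward, path by path:
\[
\E\int_{t_0}^T|\omega_t-\Gamma_t(\omega_T)|^2dt\leq C\int_{t_0}^T\E\big[\nu|B_T-B_t|^2+|\mathcal M_T-\mathcal M_t|^2\big]dt\leq C\nu(1+|\log\nu|).
\]
The two paths have the same endpoint, and $x\mapsto\delta_x$ is Lipschitz in $H^{-s}$. So the same bound holds for $\E|k(\omega)-k(\Gamma(\omega_T))|^2$.

\emph{Step 3. The subspace.} By \textbf{(Reg)}, the derivatives of $\Gamma_t(x)$ in $x$ are bounded uniformly in $t$, $\nu$ and $m$. As $s>d/2+r$, the map $x\mapsto k(\Gamma(x))$ is bounded in $C^r(\T^d;\cH)$. Divide $\T^d$ into at most $C\nu^{-d/(2r)}$ cubes of side at most $\nu^{1/(2r)}$. On each cube this map is within $C\sqrt\nu$ of its Taylor polynomial of degree $r-1$ at the centre. We take for $V$ the span of the coefficients of all these polynomials. \qed

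\subsection{Proof of Theorem \ref{thm:first}}\label{sec:vv}
The passage from \eqref{MFG} to the first order game is classical; see \cite{TZ} for convergence rates. We include the argument because our initial measures are singular.

For a continuous flow $\mu=(\mu_t)$ and $\nu\geq0$, let $u^\nu[\mu]$ be the value at time $t_0$ of the control problem with viscosity $\nu$ and costs $F(\cdot,\mu_t)$, $G(\cdot,\mu_T)$. The optimal controls are bounded uniformly in $\nu$ and $\mu$. Using the optimal control of each problem in the other one, we obtain
\begin{equation}\label{vv}
\|u^\nu[\mu]-u^0[\mu]\|_\infty\leq C\sqrt\nu.
\end{equation}

\emph{Proof of (i).} Let $Q^N$ be the law associated with \eqref{MFG} for the viscosity $\nu_N$ and the initial condition $(t_0,m^N_{\bx^N})$. Take $\delta$ so small that $\varepsilon_N/\nu_N\to0$. Theorem \ref{thm:chaos} with $|I|=2$ and Pinsker's inequality give, for every bounded Borel $\Phi$,
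\[
\E\Big|\avg\Phi(X^i)-\int\Phi\,dQ^N\Big|^2\longrightarrow0.
\]
The drift in \eqref{opt} is bounded, so $(Q^N)$ is tight. Along any subsequence on which $Q^N\to Q$, the empirical measure of the paths therefore converges to $Q$ in probability. It remains to show that $Q$ is a first order equilibrium.

Let $m$ be the flow of marginals of $Q$. Under $Q^N$, the path $\omega-\sqrt{2\nu_N}(B-B_{t_0})$ is uniformly Lipschitz, and its law also tends to $Q$. By \eqref{vv} and \textbf{(Reg)}, the expectation of the action \eqref{action} on this path tends to $\int u^0[m]\,dm_0$. The action is lower semicontinuous, so its mean under $Q$ is at most $\int u^0[m]\,dm_0$. On the other hand, the action of every path $\omega$ is at least $u^0[m](\omega_{t_0})$. Hence equality holds $Q$-almost surely, as required. This compactness argument also shows that first order equilibria exist for every $m_0$.

\emph{Proof of (ii).} For two flows $\mu,\mu'$ set
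\[
[\mu,\mu']:=\int_{t_0}^T\!\!\int F(x,\mu_t)\,d\mu'_t\,dt+\int G(x,\mu_T)\,d\mu'_T.
\]
Let $m^\nu$ be the flow of \eqref{MFG} and $m^0$ that of a first order equilibrium, both from $(t_0,m_0)$. The strategies that are optimal against one flow are admissible against the other. Therefore
\begin{align*}
\int u^\nu[m^0]\,dm_0&\leq\int u^\nu[m^\nu]\,dm_0+[m^0,m^\nu]-[m^\nu,m^\nu],\\
\int u^0[m^\nu]\,dm_0&\leq\int u^0[m^0]\,dm_0+[m^\nu,m^0]-[m^0,m^0].
\end{align*}
We add these inequalities and use \textbf{(SMon)} and \eqref{vv}:
\[
\int_{t_0}^T\|F(\cdot,m^\nu_t)-F(\cdot,m^0_t)\|_0^2\,dt+\|G(\cdot,m^\nu_T)-G(\cdot,m^0_T)\|_0^2\leq C\sqrt\nu.
\]
For two first order equilibria the same computation has $0$ on the right, so $U^0$ is well defined.

Interpolating with the uniform $C^k$ bounds on $F$ and $G$, we get $\|u^0[m^\nu]-u^0[m^0]\|_\infty\leq C\nu^{1/4-\delta}$. With \eqref{vv}, this gives $|U^\nu-U^0|\leq C\nu^{1/4-\delta}$. We conclude by Theorem \ref{thm:values}, applied with an exponent so small that $\varepsilon_N\leq\nu_N$. \qed

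\section{Conclusions}\label{sec:concl}
For uniformly convex Hamiltonians, smoothing couplings and any horizon, we have proved the following.
\begin{enumerate}
\item Let $\nu\in[N^{-\gamma},1]$, with $\gamma<1$ under \textbf{(SMon)} or $\gamma<1/3$ under \textbf{(Mon)}. Then the solution to the Nash system is uniformly close to the solution to the viscous Master Equation (Theorem \ref{thm:values}). The optimal trajectories satisfy a propagation of chaos in relative entropy (Theorem \ref{thm:chaos}).
\item If moreover $\nu_N\to0$, the empirical measure of the paths approaches the set of first order equilibria. Under \textbf{(SMon)}, the values converge uniformly to $U^0$ at an algebraic rate (Theorem \ref{thm:first}).
\end{enumerate}
We do not claim that the exponents are optimal, and the game without noise is not covered. The exponent $1$ is the natural limit of the method: moving one player changes the costs by an amount of order $1/N$, and Proposition \ref{prop:tau} needs all errors to be small compared with $\nu$.

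\end{document}
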